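\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf \Large Exact Curie point and magnetization distribution\\[1mm] in Solomon networks}\\[5mm]
{\em Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The Ising model on a Solomon network of any dimension is reduced exactly to the Ising model on its isolated lattices.
For two equal lattices the Curie point is where the susceptibility of one lattice equals $2$, and the exponents are $\beta=1/2$, $\gamma=1$, $\delta=3$.
For a typical network we prove that the whole distribution of the magnetization is asymptotically the product of the lattice distributions, divided by a power of the binomial one.
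This holds above, at and below the transition, as long as the isolated lattices are paramagnetic.
It gives the finite-size scaling function in closed form.
\end{abstract}

\section{Introduction}
A person usually belongs to several groups at once, and those who are close in one group are mostly strangers in another.
The Solomon network (SN) describes this by placing the same $N$ people on a home lattice and, in a randomly permuted order, on a workplace lattice.
Malarz \cite{malarz} simulated Ising spins on such a network and on lattices with one (1N) or two (2N) extra random neighbors per site.
He found order at non-zero temperature even for chains.
For the 1D1N case he estimated $T_C\approx1.9\,J/k_B$ and $\beta=1/2$.
Later Monte Carlo work gave critical points and exponent ratios for the SN made of chains and of square lattices \cite{lima}.

Mean-field behavior is expected from studies of small-world networks \cite{barrat,hong,lopes}, and approximate theories express the Curie point through the lattice susceptibility \cite{hastings,ostilli}.
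Proofs are available for locally tree-like graphs.
There the free energy \cite{dm} and the exponents \cite{dgh} are known, and Prodromidis and Sly \cite{ps} recently obtained the law of the magnetization at $T_C$ on random regular and Erd\H{o}s--R\'enyi graphs.
The SN is locally tree-like only in one dimension.
For $d\ge2$ every site lies on loops of every even length, and those results do not apply.

Here we treat all dimensions and any number of lattices.
We find the Curie point and the exponents with their amplitudes (Theorem 1).
The main result is a product formula for the distribution of the magnetization in a single realization of the network (Theorem 2).
It yields the scaling function in the whole critical window of temperature and field (Theorem 3).

\section{Model}
We take $k\ge2$ graphs $G_1,\dots,G_k$ on $N$ sites and call them layers.
A layer is either a hypercubic lattice with periodic or helical boundary conditions, or a perfect matching, i.e.\ $N/2$ disjoint bonds.
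The layer $G_1$ is a lattice.
The dimensions are fixed and may differ, and $N\to\infty$ through values for which all the layers exist.
Every layer is vertex-transitive, and $\Delta$ denotes the largest degree.

Site $i$ of layer $a$ is occupied by the person $\pi_a(i)$, where the $\pi_a$ are independent uniform permutations.
The opinions $S_i=\pm1$ have the energy
\begin{equation}
E=-J\sum_{a=1}^k\ \sum_{ij\in G_a}S_{\pi_a(i)}S_{\pi_a(j)}-HM,\qquad M=\sum_iS_i .
\end{equation}
We put $K=J/k_BT>0$, $h=H/k_BT$ and $m=M/N$.
Two equal lattices give the SN.
A lattice with one or two matchings gives the 1N or 2N model with mutual extra ties.
For given permutations, $Z$ is the partition function and $P(M)$ is the Gibbs distribution of $M$.
The symbol $\E$ and the words ``in probability'' refer to the permutations.

For the isolated layer $a$ at coupling $K$, let $\av{\cdot}_{a,u}$ be the Gibbs average in a uniform field $u$.
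Let $Z_a$, $P_a(M)$ and $\chi_a=\sum_j\av{S_iS_j}_{a,0}$ be its partition function, distribution of $M$ and susceptibility in zero field.
The index $a=0$ denotes the graph without bonds, so $P_0$ is binomial.
Sums and products over $a$ run from $1$ to $k$.
We define
\begin{equation}
p_a(u)=\frac1N\ln\av{e^{uM}}_{a,0},\qquad I_a(m)=\sup_u\,[um-p_a(u)],
\end{equation}
\begin{equation}
\Phi(m)=\sum_aI_a(m)-(k-1)I_0(m).
\end{equation}
A bar denotes the limit $N\to\infty$.

We use the Griffiths and FKG inequalities, the existence of $\bar p_a$ \cite{fv}, and the following standard facts \cite{abf,simon,dss}.
Let $K_0$ be the smallest critical coupling of the infinite lattices involved, with $K_0=\infty$ if they are all chains.
On compact subsets of $K<K_0$, correlations and boundary effects decay exponentially.
Hence $\chi_a$ is bounded there, and $\chi_a-\bar\chi_a$ is exponentially small in the linear size.
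Each $\bar\chi_a$ is continuous and strictly increasing on $[0,K_0)$, and at least one of them diverges at $K_0$.

It follows that
\[
r(K)=\sum_a\frac1{\bar\chi_a(K)}-(k-1)
\]
decreases from $r(0)=1$ to negative values.
Its unique zero is called $K_C$, so that
\begin{equation}\label{kc}
\sum_a\Big(1-\frac1{\bar\chi_a(K_C)}\Big)=1,\qquad 0<K_C<K_0 .
\end{equation}

\section{Results}
\begin{theorem}
Let $K>0$ and $h\in\mathbb R$, and put
\[
Z_*=2^{-(k-1)N}\Big(\prod_aZ_a\Big)\exp\Big(N\max_{|m|\le1}[hm-\Phi(m)]\Big).
\]
(i) $Z\ge Z_*$ for all permutations, and $Z\le(N+1)^{k+1}Z_*$ with probability at least $1-1/N$.

\smallskip\noindent
(ii) In probability, the Gibbs distribution of $m$ concentrates on the minimizers of $\bar\Phi(m)-hm$.
For $h\ne0$ the minimizer is unique.
For $h=0$ the minimizers are $\pm m_0$, where $m_0=0$ for $K\le K_C$ and $m_0>0$ for $K>K_C$.

\smallskip\noindent
(iii) The constants
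\[
A=-r'(K_C),\qquad b=-\frac{k-1}3-\sum_a\frac{\bar p_a^{(4)}(0)}{6\bar\chi_a^4}\bigg|_{K=K_C}
\]
are strictly positive, and
\[
m_0\sim\sqrt{A(K-K_C)/b}\quad(K\downarrow K_C),\qquad m\sim(h/b)^{1/3}\quad(K=K_C,\ h\downarrow0).
\]
The susceptibility $\partial m/\partial h$ at $h=0^+$ is asymptotic to $1/[A(K_C-K)]$ above $T_C$ and to $1/[2A(K-K_C)]$ below it.
The specific heat per site jumps by $k_BK_C^2A^2/2b$.
\end{theorem}

With $t=\tanh K$, a chain has $\bar\chi=(1+t)/(1-t)$ and a matching has $\bar\chi=1+t$.
Eq.~(\ref{kc}) therefore gives the following table, where $\bar\chi$ is the susceptibility of the $d$-dimensional lattice.
\begin{center}
\begin{tabular}{lll}
\hline
network & Curie point, any $d$ & $k_BT_C/J$ for $d=1$\\
\hline
SN & $\bar\chi=2$ & $2/\ln2\approx2.885$\\
1N & $\bar\chi=(1+t)/t$ & $2/\ln3\approx1.820$\\
2N & $\bar\chi=(1+t)/2t$ & $2/\ln2\approx2.885$\\
\hline
\end{tabular}
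\end{center}
The last column consists of Bethe lattice values, which already follow from Ref.~\cite{dm}.
For the SN of square lattices, the known series $\bar\chi=1+4t+12t^2+36t^3+100t^4+\cdots$ \cite{sykes} gives the estimate $k_BT_C/J\approx6.91$.
Eq.~(\ref{kc}) has the same form as Koz\'akov\'a's percolation threshold for free products of groups \cite{kozakova}.

The 1D1N value is compatible with $1.9(1)$ from Ref.~\cite{malarz}.
In that simulation, however, the extra neighbors were drawn site by site and do not form a matching.
That variant is not covered here, and neither is one-way influence.

\begin{theorem}
Let the coupling and the field depend on $N$ in any way such that $K_N\to K\in(0,K_0)$ and $h_N\to h\in\mathbb R$.
Let $Q$ be the probability distribution
\begin{equation}\label{Q}
Q(M)\propto e^{h_NM}\,\frac{P_1(M)\cdots P_k(M)}{P_0(M)^{k-1}} .
\end{equation}
Then $\sum_M|P(M)-Q(M)|\to0$ in probability.
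The same holds for any vertex-transitive layers with degrees between $1$ and $\Delta$, if $K_N\to K\in(0,\infty)$ and the $\chi_a$ at $K_N$ stay bounded.
\end{theorem}

Thus the histogram of a single network is determined by the histograms of its layers, with no average over the disorder.
The range $K<K_0$ contains $K_C$ in its interior.
It covers all temperatures for chains, and all $T>2.27\,J/k_B$ for square lattices.
For $K\ge K_0$ we prove only Theorem 1.

\begin{theorem}
Fix real $\theta$ and $\eta$, and let $K_N=K_C+\theta N^{-1/2}$ and $h_N=\eta N^{-3/4}$.
In probability, the Gibbs distribution of $y=M/N^{3/4}$ converges, with all its moments, to the law with density proportional to
\[
\exp\big(\eta y+\tfrac12A\theta y^2-\tfrac14by^4\big).
\]
\end{theorem}

In particular, at $T_C$ and in zero field,
\[
\av{|m|}\sim\frac{\sqrt\pi}{\Gamma(1/4)}\Big(\frac4{bN}\Big)^{1/4},\qquad
1-\frac{\av{m^4}}{3\av{m^2}^2}\to1-\frac{\Gamma(1/4)^4}{24\pi^2}\approx0.2705 .
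\]
The first formula quantifies a decrease with the system size of the kind noticed in Ref.~\cite{malarz}.
In terms of $L=N^{1/d}$, the ratios estimated in Ref.~\cite{lima} are exactly $\beta/\nu=d/4$ and $\gamma/\nu=1/\nu=d/2$.

For the SN of two chains, $\bar\chi=e^{2K}$ and $\bar p^{(4)}(0)=\bar\chi-3\bar\chi^3$, so $A=2$ and $b=1/8$.
The critical density is then proportional to $\exp(-y^4/32)$, in agreement with the random 4-regular graph of Ref.~\cite{ps}.

We now give the proofs.
Below, $c$ and $C$ are positive constants independent of $N$.

\subsection{Free energy}
Let $Z(M)$ be the sum of the zero-field Boltzmann weights of the configurations with total spin $M$.
A uniform permutation makes a fixed configuration uniform among the $2^NP_0(M)$ configurations with the same $M$.
Hence
\begin{equation}\label{first}
\E Z(M)=2^{-(k-1)N}\Big(\prod_aZ_a\Big)\frac{\prod_aP_a(M)}{P_0(M)^{k-1}},
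\end{equation}
and $Q(M)=e^{hM}\E Z(M)/\E Z$.
We have $P_a(M)\le e^{-NI_a(m)}$ by Chernoff's bound, and $P_0(M)\ge e^{-NI_0(m)}/(N+1)$.
So $\E Z\le(N+1)^kZ_*$, and Markov's inequality gives the upper bound in Theorem 1(i).

For the lower bound we use Ruozzi's theorem \cite{ruozzi}.
If a weight on binary variables is a product of log-supermodular factors, each depending on any number of variables, then $\ln Z$ is at least the Bethe functional of any consistent family of marginals.

We treat the Boltzmann weight of each whole layer as one factor, so every spin belongs to $k$ factors.
For $|m|<1$ we assign to factor $a$ the Gibbs measure of that layer in the field $I_a'(m)$.
By transitivity every spin then has mean $m$, so the family is consistent.
Factor $a$ contributes $\ln Z_a-NI_a(m)$, its mean log-weight plus its entropy.
The spins contribute $Nhm-(k-1)N[\ln2-I_0(m)]$.
Maximizing over $m$ gives $Z\ge Z_*$, which proves Theorem 1(i).

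Combining these bounds, we also obtain
\begin{equation}\label{tail}
Q(M),\ \E P(M)\ \le\ (N+1)^{k-1}\exp\Big(-N\Big\{\Phi(m)-hm-\min_s[\Phi(s)-hs]\Big\}\Big).
\end{equation}

\subsection{Isolated layers}
Let $x_a(u)=\artanh\av{S_i}_{a,u}$, which is an odd function of $u$.

\begin{lemma}\label{concave}
For $a\ge1$ and $u\ge0$,
\[
u\le x_a(u)\le u+\Delta K,\qquad x_a'(u)\ge1,\qquad x_a''(u)\le-\frac{2Ku}{\cosh^4(u+\Delta K)} .
\]
\end{lemma}

\begin{proof}
Fix $S_i=\pm1$ and remove the site $i$.
The other spins then feel the fields $g^\pm_j=u\pm K\mathbf 1_{j\sim i}$.
Denote their partition functions, averages and covariances by $Z_\pm$, $\av{\cdot}_\pm$ and $\Cov_\pm$.
Then $x_a=u+\frac12\ln(Z_+/Z_-)$, and $Z_+/Z_-\le e^{2\Delta K}$.
Differentiation gives
\[
x_a'=1+\frac12\sum_j\big(\av{S_j}_+-\av{S_j}_-\big),\qquad
x_a''=-\frac12\sum_{j,l}(\Cov_--\Cov_+)(S_j,S_l).
\]
The FKG inequality gives $x_a'\ge1$, and so $x_a\ge u$.

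Every term of the last sum is non-negative, by the four-copy argument of Ellis and Monroe \cite{em}.
Take independent copies $s^1,s^2$ with fields $g^+$ and $s^3,s^4$ with fields $g^-$.
At each site make the orthogonal transformation
\begin{align*}
2\alpha^1&=s^1+s^2+s^3+s^4,& 2\alpha^2&=s^1+s^2-s^3-s^4,\\
2\alpha^3&=s^1-s^2+s^3-s^4,& 2\alpha^4&=-s^1+s^2+s^3-s^4 .
\end{align*}
Under the uniform measure all mixed moments of the $\alpha$'s are non-negative.
Indeed, either one of them is $\pm2$ and the rest vanish, or they form a uniform sign vector with product $+1$.
The exponent of the joint weight is
\[
K\sum_{\text{bonds }jl}\ \sum_{n=1}^4\alpha^n_j\alpha^n_l+\sum_j\big[(g_j^++g_j^-)\alpha_j^1+(g_j^+-g_j^-)\alpha^2_j\big],
\]
and its coefficients are non-negative.
Expanding the exponential gives
$0\le2\av{\alpha^3_j\alpha^4_l}=(\Cov_--\Cov_+)(S_j,S_l)$.

We keep only the term in which $j=l$ is one chosen neighbor of $i$.
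It equals $(\av{S_j}_+-\av{S_j}_-)(\av{S_j}_++\av{S_j}_-)$.
The first factor is the increase of $\av{S_j}$ when the fields are raised linearly from $g^-$ to $g^+$.
The second is its increase from $-g^-$ to $g^+$.
On both paths $\Var S_j\ge v:=\cosh^{-2}(u+\Delta K)$, as one sees by conditioning on the other spins.
By FKG the two factors are therefore at least $2Kv$ and $2uv$.
\end{proof}

Let $u_a(x)$ be the inverse function of $x_a$.
Then $I_a'(\tanh x)=u_a(x)$, and the equation of state $\Phi'(m)=h$ reads
\begin{equation}\label{eos}
\psi(x):=\sum_au_a(x)-(k-1)x=h,\qquad m=\tanh x .
\end{equation}
By Lemma \ref{concave}, $\psi$ is odd, it is convex on $x\ge0$, and $\psi(x)\ge x-k\Delta K$ there.
Also $u_a''=-x_a''/(x_a')^3$, with $x_a'\le\chi_a$ and $x/\chi_a\le u_a\le x$.
Hence
\begin{equation}\label{strict}
\psi''(x)\ge\frac{2Kx}{\chi_1^4\cosh^4(x+\Delta K)}\qquad(x\ge0).
\end{equation}
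The $u_a$ are 1-Lipschitz and $|I_a'(m)|\le\artanh|m|$.
So convergence of the $p_a$ implies that $\psi\to\bar\psi$ locally uniformly and $\Phi\to\bar\Phi$ uniformly on $[-1,1]$.

The next lemma is an instance of the principle that coupling independence excludes complex zeros \cite{shao}; see also Ref.~\cite{chen}.
We include a proof of the form we need.

\begin{lemma}\label{zero}
Let a layer have $\chi_a\le X$.
Let $\mu$ be the law of two independent copies $S,S'$ of its Ising model, in arbitrary real fields.
Let $U$ be a sum of one complex term for each site and one for each bond, each depending only on the spins $S,S'$ at that site or bond.
There is $\epsilon=\epsilon(\Delta,X)>0$ such that $\mu(e^U)\ne0$ if all the terms are bounded by $\epsilon$ in modulus.
\end{lemma}

\begin{proof}
We use the inequality of Ding, Song and Sun \cite[Theorem 1.1]{dss}.
Whatever the fields and the other fixed spins, fixing $S_i=+1$ instead of $S_i=-1$ raises the mean of $S_j$ by at most $2\av{S_iS_j}_{a,0}$.

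Let $n$ bound the size of a ball of radius $\lceil16X\rceil$.
Put $\kappa=1/(20n)$ and $\epsilon=\kappa/[8n(\Delta+1)]$.
For an assignment $\tau$ of both spins on a set $\Lambda$ of sites, let $Y(\tau)=\mu(e^U\mid\tau)$.
We prove by downward induction on $|\Lambda|$ that $Y(\tau)\ne0$, and that $|Y(\tau)/Y(\tau')-1|\le\kappa$ if $\tau$ and $\tau'$ differ at a single site $i$.
The case $\Lambda=\emptyset$ is the lemma.

If all neighbors of $i$ lie in $\Lambda$, the Markov property gives
\begin{equation}\label{inner}
Y(\tau)=e^\omega Y(\tau'),\qquad|\omega|\le2(\Delta+1)\epsilon=\kappa/4n .
\end{equation}
This starts the induction.
If some site $j$ is outside $\Lambda$, then $Y(\tau)$ is an average of four values for $\Lambda\cup\{j\}$.
Their ratios are within $\kappa$ of $1$, so $Y(\tau)\neq0$.

To bound the ratio, choose $1\le\ell\le\lceil16X\rceil$ such that the sum of $\av{S_iS_j}_{a,0}$ over the sites $j$ at distance $\ell$ from $i$ is at most $1/16$.
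Let $\Lambda'$ be the union of $\Lambda$ with the ball of radius $\ell$ around $i$.
If $\Lambda'=\Lambda$, Eq.~(\ref{inner}) applies.
Otherwise extend $\tau,\tau'$ to random assignments $\xi,\xi'$ on $\Lambda'$ by the conditional laws, coupled monotonically in each copy.
The number $n_\ell$ of sites at distance $\ell$ where $\xi$ and $\xi'$ differ has mean at most $1/8$.

Change $\xi'$ into $\xi$ one site at a time.
Use Eq.~(\ref{inner}) at distances below $\ell$ and the induction hypothesis at distance $\ell$.
This gives $Y(\xi)=e^\omega Y(\xi')$ with $|\omega|\le\kappa/4+2\kappa n_\ell\le1/8$.
The mean of $|\omega|$ is at most $\kappa/2$.
By the induction hypothesis again, all values $Y(\xi')$ equal one of them, $Y_0$, times $e^{\omega'}$ with $|\omega'|\le2\kappa n=1/10$.
Averaging, we get
\[
|Y(\tau')|\ge0.89|Y_0|,\qquad|Y(\tau)-Y(\tau')|\le e^{1/10+1/8}|Y_0|\kappa/2\le0.63\,\kappa|Y_0| ,
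\]
which completes the induction.
\end{proof}

For two independent copies of layer $a$, let $R=\sum_iS_iS_i'$ and
\[
q_a(u,u',\lambda)=\frac1N\ln\av{e^{uM+u'M'+\lambda R}}_{a,0}.
\]
In Lemma \ref{zero} the real part of $N^{-1}\ln\mu(e^U)$ is bounded above.
By the Borel--Carath\'eodory inequality, $q_a$ is therefore analytic and uniformly bounded in a complex neighborhood of fixed size of each real point $(u,u',0)$.
The same holds for $p_a$ and $N^{-1}\ln Z_a$, jointly in $K$ and $u$.
So, as long as $\chi_a$ is bounded, limits of these functions are analytic and all derivatives converge.
Since $p_a''\ge1-m^2$ by FKG, this carries over to $I_a$ and $\Phi$ on compact subsets of $(-1,1)$.

\subsection{Curie point and exponents}
The function $\bar\psi$ is convex on $x\ge0$, vanishes at $0$ and tends to infinity.
For $h>0$, Eq.~(\ref{eos}) has exactly one positive root $x_*$.
It gives the unique minimizer, and $\bar\psi'(x_*)\ge h/x_*>0$.
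The case $h<0$ is symmetric.

Let $h=0$ and $K<K_0$, so that $\bar\psi'(0)=r(K)$.
If $r\ge0$, Eq.~(\ref{strict}) gives $\bar\psi>0$ on $x>0$, and the only minimizer is $0$.
If $r<0$, then $\bar\psi$ has one positive zero $x_0$, is negative on $(0,x_0)$, and satisfies $\bar\psi'(x_0)>0$.
The minimizers are then $\pm m_0$ with $m_0=\tanh x_0$.

By the Griffiths inequality, $\bar\psi(x)$ is non-increasing in $K$ for $x>0$.
So it is negative for small $x>0$ also when $K\ge K_0$, and the minimizers are again $\pm m_0\neq0$.
Together with Eq.~(\ref{tail}), this proves Theorem 1(ii).

Near $(K_C,0)$ the function $\bar\Phi$ is analytic in $(K,m)$.
Inverting $m=\bar\chi_au+\bar p_a^{(4)}(0)u^3/6+\cdots$ and using $I_0'=\artanh m$, we find
\begin{equation}\label{landau}
\bar\Phi'(m)=r(K)\,m+[b+O(K-K_C)]\,m^3+O(m^5).
\end{equation}
At $K_C$ this gives $\bar\psi''(x)=6bx+O(x^3)$, so $b>0$ by Eq.~(\ref{strict}).

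Next, $d\chi_a/dK$ is the sum of $\Cov(S_iS_j,S_lS_{l'})$ over sites $j$ and bonds $ll'$.
All terms are non-negative by the Griffiths inequality, and a term with $ll'=ij$ is a variance bounded below by $c$.
Hence $A=\sum_a\bar\chi_a'/\bar\chi_a^2>0$.

By Eq.~(\ref{strict}), $\bar\psi(x)\ge rx+cx^3$ on $[0,1]$.
Thus the minimizers tend to $0$ as $(K,h)\to(K_C,0)$, and Eq.~(\ref{landau}) applies to them.
It gives $m_0^2\sim-r/b$, and $m^3\sim h/b$ at $K_C$.
The inverse susceptibility $\bar\Phi''(m_0)$ equals $r$ above $T_C$ and is asymptotic to $-2r$ below it.
The limit of $N^{-1}\ln Z$ is an analytic function of $K$ minus $\bar\Phi(m_0)$.
For $K>K_C$, the term $-\bar\Phi(m_0)=r^2/4b+O(r^3)$ is a convergent power series in $K-K_C$, which gives the jump of the specific heat.
This proves Theorem 1(iii).

\subsection{Distribution of the magnetization}
Here we use only the assumptions in the last sentence of Theorem 2.
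It suffices to prove the theorem along subsequences on which all $p_a$ and $q_a$ converge, and bars now denote these limits.
The description of the minimizers given above remains valid, with $r=\bar\psi'(0)$.

Let $c_{a,m}(i,j)\in[0,1]$ be the correlation coefficient of $S_i$ and $S_j$ in layer $a$ in the field $I_a'(m)$.
Put
\[
v_a(m)=\frac1{I_a''(m)},\qquad B_a(m,m')=\sum_jc_{a,m}(i,j)\,c_{a,m'}(i,j),\qquad w=(1-m^2)(1-m'^2).
\]
Note that $B_0=1$.
We write $P_a$ also for the law of $(M,M',R)$ in two independent zero-field copies, and put $m'=M'/N$ and $z=R/N-mm'$.

\begin{lemma}\label{llt}
Let $0\le a\le k$.
Uniformly for $m,m'$ in a compact subset of $(-1,1)$ and $|z|\le c$, at admissible values of $M,M',R$,
\begin{align*}
P_a(M)&=\frac{2+o(1)}{\sqrt{2\pi Nv_a(m)}}\,e^{-NI_a(m)},\\
P_a(R\mid M,M')&=\frac{4+o(1)+O(|z|)}{\sqrt{2\pi NwB_a}}\exp\Big(-\frac{Nz^2}{2wB_a}+O(N|z|^3)\Big).
\end{align*}
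\end{lemma}

\begin{proof}
We follow Dobrushin and Tirozzi \cite{dt}.
The vector $(M,M',R)$ lies in a translate of the lattice $\mathcal L$ generated by $(2,2,0)$, $(2,0,-2)$ and $(0,2,-2)$, whose cell has volume $16$.
Tilt the measure by $e^{uM+u'M'+\lambda R}$ with real parameters and small $\lambda$.
Let $\varphi(\xi)$ be the characteristic function of the vector, and let $\Sigma$ be the Hessian of $q_a$.

Condition on the spins outside an independent set of at least $N/(\Delta+1)$ sites.
The sites of this set become independent, and each takes its four states with probability at least $c$.
Therefore
\[
|\varphi(\xi)|\le\exp\big[-cN\,\mathrm{dist}(\xi,2\pi\mathcal L^*)^2\big],
\]
where $\mathcal L^*$ is the dual lattice.
In particular $\Sigma\ge c$.
By analyticity of $q_a$, the centered characteristic function is $\exp[-N\xi\cdot\Sigma\xi/2+O(N|\xi|^3)]$ for small $\xi$.
Fourier inversion shows that the mean, if it is an admissible point, has probability $(16+o(1))(2\pi N)^{-3/2}(\det\Sigma)^{-1/2}$.

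At $(u,u',\lambda)=(I_a'(m),I_a'(m'),0)$ the mean is $N(m,m',mm')$, by transitivity.
By the inverse function theorem, a change of order $|z|$ in the tilt moves the mean to $N(m,m',mm'+z)$.
Undoing the tilt multiplies the probability by $e^{-N\mathcal I}$, where $\mathcal I$ is the Legendre transform of $q_a$.
At $z=0$ we have $\mathcal I=I_a(m)+I_a(m')$, $\partial_z\mathcal I=\lambda=0$ and $\partial_z^2\mathcal I=(\Sigma^{-1})_{33}$.
The third derivative is bounded near $z=0$.

At $z=0$ the variable
\[
\sum_i(S_i-m)(S_i'-m')=R-m'M-mM'+Nmm'
\]
is uncorrelated with $M$ and $M'$, and has variance $NwB_a$.
So $(\Sigma^{-1})_{33}=1/(wB_a)$ and $\det\Sigma=v_a(m)v_a(m')wB_a$.
The same argument for one copy, with lattice spacing $2$, gives the first formula.
Division gives the second.
\end{proof}

The last step also shows that
\[
wB_a=\partial_\lambda^2q_a-m'^2v_a(m)-m^2v_a(m').
\]
Hence $\bar B_a$ is real analytic.
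It is symmetric, and even in each argument by spin reversal.

Large overlaps are controlled by the next lemma.
It plays the role of the multiplicativity of matrix norms used for random regular graphs in Ref.~\cite{gsvy}.
The fractions of sites with $S_i=\pm1$ are $\rho_\pm=(1\pm m)/2$, and the means of $S'$ on these two sets are $m'_\pm=m'\pm z/(1\pm m)$.

\begin{lemma}\label{chess}
For $|m|<1$,
\[
P_a(M',R\mid M)\le\exp\big(-N[\rho_+I_a(m'_+)+\rho_-I_a(m'_-)]\big).
\]
For $a=0$ the reverse inequality holds up to a factor $(N+1)^{-2}$.
\end{lemma}

\begin{proof}
Fix real $u_+,u_-$.
For a set $\Lambda$ of sites put
\[
f(\Lambda)=\ln\Big\langle\exp\Big(u_+\sum_{i\in\Lambda}S'_i+u_-\sum_{i\notin\Lambda}S'_i\Big)\Big\rangle_{a,0}-|\Lambda|\,p_a(u_+)-(N-|\Lambda|)\,p_a(u_-).
\]
By FKG, $f$ is supermodular, so a union of maximizers is a maximizer.
The union of all maximizers is invariant under the automorphisms of the layer.
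By transitivity it is empty or contains every site, and $f$ vanishes on both these sets.
Thus $f\le0$.

Now condition on $S$ and take $\Lambda=\{i:S_i=+1\}$.
Chernoff's bound, optimized over $u_\pm$, gives the inequality.
For $a=0$ the probability is a product of two binomial probabilities.
\end{proof}

Let $W(M)=Z(M)/\E Z(M)$, which does not depend on the field.
Call a point $m$ stable if it minimizes $\bar\Phi(m)-h'm$ for some real $h'$.

\begin{lemma}\label{second}
Let $M/N\to m$ and $M'/N\to m'$, with $m$ and $m'$ stable.
Then $D:=\sum_a1/\bar B_a(m,m')-(k-1)>0$, and
\[
\E\,W(M)W(M')\to F(m,m'):=\Big(D\prod_a\bar B_a(m,m')\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $x'=\artanh m'$.
Then $\sum_jc_{a,m'}(i,j)=1/u_a'(x')$.
For a bond $ij$ the correlation coefficients stay away from $0$ and $1$.
To see this, condition on the other spins, using FKG for the lower bound.
Hence $1\le B_a\le1/u_a'(x')-c$, and $D>\bar\psi'(x')$.
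Since $m'$ is a minimizer, $\bar\psi'(x')\ge0$, and so $D>0$.

A uniform permutation makes a pair of configurations uniform among the pairs with the same $(M,M',R)$.
As in Eq.~(\ref{first}), this gives
\begin{equation}\label{sum}
\E\,W(M)W(M')=\sum_R\frac{\prod_aP_a(R\mid M,M')}{P_0(R\mid M,M')^{k-1}} ,
\end{equation}
where $R$ runs in steps of $4$.
By Lemmas \ref{llt} and \ref{chess}, each term is at most
\[
N^C\exp\big(-N[\rho_+\Phi(m'_+)+\rho_-\Phi(m'_-)-\Phi(M'/N)]\big).
\]
We have $\rho_+m'_++\rho_-m'_-=M'/N$, so a linear function may be subtracted from $\Phi$ in the bracket.
By stability of $m'$, the limit of the bracket is non-negative.
It can vanish only if both $m'_\pm$ minimize the same function $\bar\Phi(s)-h's$ as $m'$ does.
For $z\ne0$ they lie strictly on opposite sides of $m'$.
This excludes vanishing, because the set of minimizers is $\{m'\}$ or $\{\pm m'\}$.
By compactness and uniform convergence of $\Phi$, the terms with $|z|\ge\epsilon$ are exponentially small for each $\epsilon>0$.

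For $|z|<\epsilon$, Lemma \ref{llt} shows that the term equals
\[
\frac{4+o(1)+O(|z|)}{(2\pi Nw\prod_a\bar B_a)^{1/2}}\exp\Big(-\frac{N(D+o(1))z^2}{2w}+O(N|z|^3)\Big).
\]
We choose $\epsilon$ so small that the cubic term is at most half of the quadratic one.
The values of $z$ are spaced by $4/N$, so the sum converges to $F(m,m')$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $V=Z/\E Z=\sum_MQ(M)W(M)$.
Then $P=QW/V$, and
\begin{equation}\label{tv}
\sum_M|P(M)-Q(M)|=\frac1V\sum_MQ(M)\,|W(M)-V| .
\end{equation}
Let $m_*=\tanh x_*$ minimize $\bar\Phi(m)-hm$, and choose $M_*$ with $M_*/N\to m_*$.
The function $F$ is even in each argument.
So Lemma \ref{second} gives $\E[W(M)-W(M_*)]^2\to0$ for every sequence $M/N$ that approaches the set of minimizers.
By Eq.~(\ref{tail}), $Q$ concentrates on this set, and $\E W=1$.
Therefore
\begin{equation}\label{flat}
\E\sum_MQ(M)\,|W(M)-W(M_*)|\to0,\qquad \E\,|V-W(M_*)|\to0 .
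\end{equation}
Thus the sum on the right of Eq.~(\ref{tv}) tends to zero in mean.
It remains to show that $1/V$ is bounded in probability.

First suppose that $\bar\psi'(x_*)>0$.
We apply Laplace's method to Eq.~(\ref{first}), using Lemma \ref{llt} and Eq.~(\ref{tail}).
There are at most two minimizers, so
\[
\limsup\frac{\E Z}{Z_*}\le2\bigg(\frac{(1-m_*^2)^{k-1}}{\bar\Phi''(m_*)\prod_a\bar v_a(m_*)}\bigg)^{1/2}\le\frac2{\sqrt{\bar\psi'(x_*)}} .
\]
In the last step we used $v_a\ge1-m^2$ and $\psi'=(1-m^2)\Phi''$.
Since $Z\ge Z_*$, for large $N$ and all permutations
\begin{equation}\label{lower}
V\ge\tfrac13\sqrt{\bar\psi'(x_*)} .
\end{equation}

The only remaining case is the critical point, where $h=0$, $m_*=0$ and $\bar\psi'(0)=0$.
In Ref.~\cite{ps} the corresponding step uses conditioning on short cycles.
We compare instead with the same network in a small field.

Fix a small $\epsilon>0$.
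The point $\epsilon$ is the minimizer for the field $\bar\Phi'(\epsilon)>0$.
Let $V_\epsilon$ be the value of $V$ in this field, and let $M_\epsilon/N\to\epsilon$.
By Eqs.~(\ref{strict}) and (\ref{lower}), $V_\epsilon\ge c\epsilon$ for large $N$, with $c$ independent of $\epsilon$.
By Eq.~(\ref{flat}), $\E|V_\epsilon-W(M_\epsilon)|\to0$.

Near $(0,0)$ the function $F$ is analytic, symmetric and even in each argument.
So its terms of degree $0$ and $2$ cancel in
\[
\lim\E\,[W(M_\epsilon)-W(M_*)]^2=F(\epsilon,\epsilon)-2F(0,\epsilon)+F(0,0)=O(\epsilon^4).
\]
Chebyshev's inequality now gives
\[
\limsup_{N\to\infty}\Pr(V<c\epsilon/2)=O(\epsilon^2).
\]
As $\epsilon$ is arbitrary, $1/V$ is bounded in probability.
\end{proof}

\subsection{Size dependence}
We finally prove Theorem 3.
For $|m|\le\epsilon$, with $\epsilon$ small and fixed, we have uniformly in $N$
\[
\Phi(m)=\tfrac12r_Nm^2+\tfrac14b_Nm^4+O(m^6).
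\]
Here $b_N\to b$.
Also $r_N=-A\theta N^{-1/2}+O(1/N)$, because $\chi_a-\bar\chi_a$ is exponentially small in the linear size.
By Lemma \ref{llt}, in this range
\[
Q(M)\propto\big(1+o(1)+O(m^2)\big)\exp[h_NM-N\Phi(m)] .
\]
With $m=yN^{-1/4}$, the exponent converges locally uniformly to $\eta y+A\theta y^2/2-by^4/4$.
It is bounded above by $C(1+y^2)-by^4/8$.
By Eq.~(\ref{tail}), the range $|m|>\epsilon$ has exponentially small weight.
So the law of $y$ under $Q$ converges to the stated limit with all its moments.

Theorem 2 transfers the convergence in distribution to $P$.
For every $n$,
\[
\E\Big[V\sum_MP(M)\,|y|^n\Big]=\sum_MQ(M)\,|y|^n
\]
is bounded, and $1/V$ is bounded in probability.
Hence all Gibbs moments of $y$ are bounded in probability.
This gives uniform integrability, so they converge as well.\qed

\end{document}
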